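\documentclass[12pt,letterpaper,notitlepage]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[linktocpage=true]{hyperref}

\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\half{{\textstyle\frac12}}
\def\GY{Garaev and Y{\i}ld{\i}r{\i}m}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Location of zeros by means of $\kappa(t)$]
{On the location of the zeros of Riemann's zeta function by means of $\kappa(t)$ and the zeros of $\zeta'(s)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arias de Reyna and van de Lune showed that the $n$-th distinct zero of $\zeta(\frac12+it)$ is the only solution of $\kappa(t)=n$, where
\[e^{2\pi i\kappa(t)}=1+2\vartheta'(t)\frac{\zeta(\frac12+it)}{\zeta'(\frac12+it)},\qquad\kappa(0)=-\half.\]
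Assuming the Riemann hypothesis, they deduced that for each non-real zero $\beta'+i\gamma'$ of $\zeta'(s)$ some zero of $\zeta(s)$ has its ordinate within $1.9\,|\beta'-\frac12|^{1/2}$ of $\gamma'$. We remove the hypothesis and replace $1.9$ by the best possible constant, $1.38334\dots$\,. Assuming the Riemann hypothesis we prove $\pi\kappa'(t)\ge\log\log t-O(1)$, and that the product of the distances from $\gamma'$ to the two neighbouring ordinates is at most $(\beta'-\frac12)/(\log\log\gamma'-O(1))$. We thereby sharpen two theorems of Ge.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

On the critical line $\zeta(\half+it)=Z(t)e^{-i\vartheta(t)}$, with $Z(t)$ and $\vartheta(t)$ real. Starting from this, Arias de Reyna and van de Lune \cite{AL} defined a real analytic function $\kappa(t)$ by
\begin{equation}\label{defk}
e^{2\pi i\kappa(t)}=1+2\vartheta'(t)\frac{\zeta(\half+it)}{\zeta'(\half+it)},\qquad\kappa(0)=-\half.
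\end{equation}
Let $0<\gamma_1\le\gamma_2\le\cdots$ be the ordinates of the zeros of $\zeta(s)$, repeated according to multiplicity, and let $0<\xi_1<\xi_2<\cdots$ be the distinct ordinates of those on the critical line. The main result of \cite{AL} is that $\xi_n$ is the only solution of $\kappa(t)=n$.

To locate a zero from approximate information about $\kappa(t)$ one needs a lower bound for $\kappa'(t)$. Assuming the Riemann hypothesis (RH), it is shown in \cite{AL} that $\pi\kappa'(t)\ge\frac12\log2+O(1/t)$. Under the same assumption we shall prove
\begin{equation}\label{I1}
\pi\kappa'(t)\ge\log\log t-C,\qquad\text{whence}\qquad
|t-\xi_n|\le\frac{\pi\,|\kappa(t)-n|}{\log\log\xi_n-C}
\end{equation}
for large $n$ and $t\ge\xi_n/2$. Here and below $C$ denotes a sufficiently large absolute constant.

The chief application is to the zeros $\rho'=\beta'+i\gamma'$ of $\zeta'(s)$. Their relation to the zeros of $\zeta(s)$ has been studied by Levinson and Montgomery \cite{LM}, Soundararajan \cite{So} and Zhang \cite{Z}, among others. Let $\gamma_c$ be an ordinate of a zero of $\zeta(s)$ nearest to $\gamma'$. \GY\ \cite{GY} proved unconditionally that $|\gamma_c-\gamma'|\ll|\beta'-\half|^{1/2}$, and in \cite{AL} the constant $1.9$ is obtained on the RH. Later Ge \cite{Ge1}, \cite{Ge2} showed on the RH that, when $\beta'>\half$ and $\xi_n\le\gamma'<\xi_{n+1}$,
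\begin{equation}\label{Ge}
|\gamma_c-\gamma'|\ll\Bigl(\frac{\beta'-\frac12}{\log\log\gamma'}\Bigr)^{1/2},\qquad
\xi_{n+1}-\xi_n\ll\bigl((\beta'-\half)\log\gamma'\bigr)^{1/2}.
\end{equation}
These are the best bounds known to us. We shall replace them, for large $\gamma'$, by
\begin{equation}\label{I2}
(\gamma'-\xi_n)(\xi_{n+1}-\gamma')\le\frac{\beta'-\frac12}{\log\log\gamma'-C},\qquad
\xi_{n+1}-\xi_n\ll\frac{\bigl((\beta'-\half)\log\gamma'\bigr)^{1/2}}{\log\log\gamma'}.
\end{equation}
The first inequality involves both neighbours of $\gamma'$ and has constant $1$. The second saves a factor $\log\log\gamma'$.

Without any unproved hypothesis we shall show that every non-real zero of $\zeta'(s)$ satisfies
\begin{equation}\label{I3}
|\gamma_c-\gamma'|\le c_0\,|\beta'-\half|^{1/2},\qquad c_0=1.38334\dots,
\end{equation}
and that no smaller constant will do. We also prove unconditionally that
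\begin{equation}\label{I4}
(\gamma'-\gamma_n)(\gamma_{n+1}-\gamma')\le\Bigl(\frac1\pi+o(1)\Bigr)|\beta'-\half|
\qquad(\gamma_n\le\gamma'\le\gamma_{n+1},\ \gamma'\to\infty).
\end{equation}

In Section \ref{S:theta} we continue $e^{-2\pi i\kappa(t)}$ to the right of the critical line. In Section \ref{S:lower} the maximum principle turns an upper bound for this continuation into a lower bound for $\kappa'(t)$. This is the main new step. Section \ref{S:RH} applies it in a narrow strip and gives \eqref{I1} and \eqref{I2}. Section \ref{S:best} applies it in a wide strip, as part of the proof of \eqref{I3}. That proof uses two published computations, namely the zeros of $\zeta'(s)$ up to height $100$ and the verification of the RH up to height $3\cdot10^{12}$. Section \ref{S:two} contains the proof of \eqref{I4}.

\GY\ suggested that $|\gamma_c-\gamma'|\ll(|\beta'-\half|/\log\gamma')^{1/2}$ might hold, perhaps up to a power of $\log\log\gamma'$. We neither prove nor disprove this. In Section \ref{S:other} we show that the analogue is false for certain $L$-functions over function fields, and that for them \eqref{I1} and \eqref{I2} are sharp. We also prove nothing new about the proportion of simple zeros, for which see Xu \cite{X}. That paper reports that a proof of the RH has been announced by Alp\"oge. We do not rely on this, and we mark with (RH) each statement that assumes the hypothesis.

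\section{The function $\kappa(t)$ and its continuation.}\label{S:theta}

We take the following unconditional facts from \cite{AL}. If $m_n$ is the multiplicity of the zero $\half+i\xi_n$, then
\begin{equation}\label{facts}
\kappa(\xi_n)=n,\qquad n<\kappa(t)<n+1\quad(\xi_n<t<\xi_{n+1}),\qquad
\pi\kappa'(\xi_n)=\frac{\vartheta'(\xi_n)}{m_n}.
\end{equation}
The function $\pi\kappa'(t)$ also occurs, in another notation, in \cite{Z} and \cite{Ge2}. The non-real zeros of $\zeta'(s)$ satisfy $0<\beta'\le3$; see \cite[Theorem 9]{LM} and \cite[Theorem 11.5(C)]{T}. For such a zero we always write
\[\delta=\beta'-\half,\qquad d=|\gamma_c-\gamma'|.\]

Write the functional equation as $\zeta(s)=\chi(s)\zeta(1-s)$, let $\psi=\Gamma'/\Gamma$, and put
\[\lambda(s)=-\frac{\chi'(s)}{\chi(s)}=\psi(s)-\log2\pi-\frac\pi2\tan\frac{\pi s}2,\qquad
\Theta(s)=\frac{\zeta'(s)}{\zeta'(s)+\lambda(s)\zeta(s)}.\]
Since $\lambda(\half+it)=2\vartheta'(t)$, definition \eqref{defk} says that $\Theta(\half+it)=e^{-2\pi i\kappa(t)}$. So the meromorphic function $\Theta$ has no zeros or poles on the critical line, and by the Cauchy--Riemann equations
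\begin{equation}\label{CR}
\frac{\partial}{\partial\sigma}\log|\Theta(\sigma+it)|\Big|_{\sigma=1/2}=-2\pi\kappa'(t).
\end{equation}

Let $\rho=\beta+i\gamma$ run over the non-trivial zeros of $\zeta(s)$, with multiplicity. Fix $t>0$, and let $x$ be a real number such that $s=\half+x+it$ is not a zero. Hadamard's product gives
\begin{equation}\label{Had}
F(x):=\sum_\rho\Re\frac1{s-\rho}=\Re\frac{\zeta'(s)}{\zeta(s)}+\Re h(s),\qquad
h(s)=\frac1s+\frac1{s-1}+\frac{\psi(s/2)-\log\pi}2.
\end{equation}
Put $u=\gamma-t$ and $\eta=\beta-\half$, so that $|\eta|<\half$. Averaging the terms of $\rho$ and $1-\overline\rho$ we get
\begin{equation}\label{q}
F(x)=x\sum_\rho q_\rho(x),\qquad
q_\rho(x)=\Re\frac1{x^2-(\eta+iu)^2}=\frac{B}{B^2+4u^2\eta^2},\quad B=x^2+u^2-\eta^2.
\end{equation}
Two properties of $q_\rho$ will be used. If $x\ne0$, and $\eta=0$ or $|u|\ge\half$, then $q_\rho(x)>0$. Also
\begin{equation}\label{qbound}
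|q_\rho(x)|\le\frac1{|s-\rho|\,|s-(1-\overline\rho)|}\le\frac1{u^2}.
\end{equation}

\begin{lemma}\label{L:St}
Let $s=\sigma+it$ with $0\le\sigma\le\frac{11}2$ and $t\ge80$, and put $L=\log(t/2\pi)$. Then
\[|\Re\lambda(s)-L|\le0.003,\qquad|\Im\lambda(s)|\le0.07,\qquad|\Re h(s)-\half L|\le0.003.\]
\end{lemma}

\begin{proof}
For $\Re z\ge0$ we have $|\psi(z)-\log z+\frac1{2z}|\le\frac1{4|z|^2}$, by \cite[\S5.11(ii)]{DLMF}. We also have $|\tan\frac{\pi s}2-i|\le3e^{-\pi t}$, and $|\log(1+iv)-iv|\le v^2/2$ for real $v$. Hence
\[\Bigl|\lambda(s)-L+i\frac{\sigma-\frac12}t\Bigr|\le\frac{\sigma^2+\sigma+1}{2t^2},\qquad
|\Re h(s)-\half L|\le\frac{\sigma^2/4+\sigma/2+|\sigma-1|+1/2}{t^2}.\]
Both right hand sides are less than $0.003$.
\end{proof}

In particular, if $\rho'$ is not a zero of $\zeta(s)$ and $t=\gamma'\ge80$, then \eqref{Had} gives
\begin{equation}\label{Fdelta}
\delta\sum_\rho q_\rho(\delta)=F(\delta)\ge\half L-0.003>0,
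\end{equation}
so that $\delta\ne0$. A relation of this kind is the starting point of \cite{GY}.

\begin{lemma}\label{L:four}
Let $\half<\sigma\le\frac{11}2$ and $t\ge80$. If all zeros of $\zeta(s)$ with $|\gamma-t|\le1$ are on the critical line, then $\Theta$ is regular at $\sigma+it$ and $|\Theta(\sigma+it)|\le4$.
\end{lemma}

\begin{proof}
We have $\zeta(s)\ne0$, and every term of \eqref{q} is positive. By \eqref{Had} and Lemma \ref{L:St}, $\Re(\zeta'/\zeta+\lambda)\ge\half L-0.006$. Since $\Theta=1-\lambda/(\zeta'/\zeta+\lambda)$ and $L>2.5$,
\[|\Theta|\le1+\frac{L+0.073}{\frac12L-0.006}<4.\qedhere\]
\end{proof}

The passage from the positivity of \eqref{Had} to a bounded quotient is well known; compare \cite{LM} and Lagarias \cite{La}.

\section{A lower bound for $\kappa'(t)$.}\label{S:lower}

The function $\Theta(s)$ has modulus $1$ on the critical line and is small further to the right. This forces its argument to turn quickly along the line.

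\begin{proposition}\label{P:main}
Let $0<y\le5$, $k=\pi/(2y)$, $H\ge y$, $t_0\ge H+80$ and $\ell\ge0$. Suppose that all zeros of $\zeta(s)$ with $|\gamma-t_0|\le H+1$ are on the critical line, and that
\[|\Theta(\half+y+it)|\le e^{-2\ell y}\qquad\text{for }|t-t_0|\le H.\]
Then for $|v|<H$
\begin{equation}\label{main}
\pi\kappa'(t_0+v)\ge\ell-\frac{4\ell+4/y}{\sinh 2k(H-|v|)}.
\end{equation}
If moreover $\zeta'(\half+\delta+it_0)=0$ with $0<\delta<y$, then $\Re\{k\cot k(\delta+iv)\}$ may be added to the right hand side.
\end{proposition}

\begin{proof}
Let $z=x+iv$ range over the rectangle $0\le x\le y$, $|v|\le H$. For the first assertion put $G(z)=1$, and for the second put
\[G(z)=\frac{\sin k(z+\delta)}{\sin k(z-\delta)}.\]
In the second case the only pole of $G$ in the rectangle is a simple one at $z=\delta$, where $\Theta(\half+it_0+z)$ vanishes. In both cases $|G|=1$ on the vertical sides, and $|G|\le\coth kH\le\coth\frac\pi2<1.1$ on the horizontal sides.

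By Lemma \ref{L:four} the function $\Theta(\half+it_0+z)e^{2\ell z}G(z)$ is analytic on the closed rectangle. Let $U(z)$ be the logarithm of its modulus. Then $U$ is subharmonic, $U=0$ on the left side, $U\le0$ on the right side, and $U\le2\ell y+2$ on the horizontal sides.

The function
\[\omega(z)=\frac2\pi\arctan\frac{\sin2kx}{\sinh2k(H-v)}+\frac2\pi\arctan\frac{\sin2kx}{\sinh2k(H+v)}\]
is the sum of the harmonic measures of the ends of two half-strips. It is positive, bounded and harmonic inside the rectangle. Apart from the corners, its boundary values are $0$ on the vertical sides and at least $1$ on the horizontal sides. The maximum principle, which allows finitely many exceptional boundary points for a function bounded above, gives $U\le(2\ell y+2)\omega$.

Both sides vanish for $x=0$, so we may compare their derivatives with respect to $x$ there. By \eqref{CR} we obtain
\[-2\pi\kappa'(t_0+v)+2\ell+\Re\frac{G'(iv)}{G(iv)}\le(2\ell y+2)\,\frac{4/y}{\sinh2k(H-|v|)}.\]
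The last term on the left is $0$ in the first case and $2\Re\{k\cot k(\delta+iv)\}$ in the second.
\end{proof}

\section{The RH and its consequences.}\label{S:RH}

\begin{theorem}[RH]\label{T:slope}
There is an absolute constant $C_0$ such that $\pi\kappa'(t)\ge\log\log t-C_0$ for all large $t$. More precisely, for all large $t$ and every zero $\beta'+i\gamma'$ of $\zeta'(s)$ with $\beta'>\half$,
\begin{equation}\label{slope}
\pi\kappa'(t)\ge\log\log t-C_0+\frac{\beta'-\frac12}{(\beta'-\frac12)^2+(t-\gamma')^2}.
\end{equation}
\end{theorem}

\begin{proof}
On the RH we have Littlewood's bound $\frac{\zeta'}\zeta(\frac34+it)=O((\log t)^{1/2})$; see \cite[Theorem 14.5]{T}. Let $t_0$ be large and $H=\log t_0$. By Lemma \ref{L:St} there is a constant $C_1$ with
\[|\Theta(\tfrac34+it)|\le C_1(\log t_0)^{-1/2}\qquad(|t-t_0|\le H).\]
So Proposition \ref{P:main} applies with $y=\frac14$, $k=2\pi$ and $\ell=\log\log t_0-2\log C_1$. For $|v|\le1$ the fraction in \eqref{main} is $o(1)$. Taking $t_0=t$ gives the first assertion.

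If $\delta\ge\frac14$ or $|t-\gamma'|>1$, the last term of \eqref{slope} is at most $4$ and can be absorbed in $C_0$. Otherwise we take $t_0=\gamma'$ and use the second part of Proposition \ref{P:main}. Then \eqref{slope} follows, because $2\pi\cot2\pi z-1/z$ is bounded for $0\le\Re z\le\frac14$, $|\Im z|\le1$.
\end{proof}

Put $\ell(t)=\log\log t-C_0-1$. For large $t$ we have $\log\log v-C_0\ge\ell(t)>0$ whenever $v\ge t/2$.

\begin{corollary}[RH]\label{C:loc}
For large $n$ and all $t\ge\xi_n/2$,
\[|t-\xi_n|\le\frac{\pi\,|\kapp(t)-n|}{\ell(\xi_n)}.\]
\end{corollary}

\begin{proof}
Apply the mean value theorem to $\kappa(t)-\kappa(\xi_n)$.
\end{proof}

\begin{remark}
Taking $t=\xi_{n+1}$ gives $\xi_{n+1}-\xi_n\le\pi/\ell(\xi_n)$. From \eqref{facts} and Theorem \ref{T:slope} we also get $m_n\le\vartheta'(\xi_n)/\ell(\xi_n)$. Thus the theorem contains the bounds of Goldston and Gonek \cite{GG} for gaps and for multiplicities, with their constants $\pi$ and $\half$. A coefficient larger than $1$ in front of $\log\log t$ would improve both constants.
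\end{remark}

We now integrate over a gap, as is done in \cite{AL} and \cite{Ge2} with $\half\log2$ in place of $\ell(\gamma')$.

\begin{theorem}[RH]\label{T:RH}
Let $\beta'+i\gamma'$ be a zero of $\zeta'(s)$ with $\delta=\beta'-\half>0$ and $\gamma'$ large. Let $\xi_n\le\gamma'\le\xi_{n+1}$, and put $a=\gamma'-\xi_n$, $b=\xi_{n+1}-\gamma'$ and $\ell=\ell(\gamma')$. Then
\begin{equation}\label{angles}
(a+b)\,\ell\le\arctan\frac\delta a+\arctan\frac\delta b,
\end{equation}
where $\arctan(\delta/0)=\pi/2$. Consequently, with $d=\min(a,b)$,
\[ab\le\frac\delta\ell,\qquad d\tan(\ell d)\le\delta,\qquad
\xi_{n+1}-\xi_n\le\frac\pi\ell\Bigl(\frac{\delta\log\gamma'}2\Bigr)^{1/2}.\]
\end{theorem}

\begin{proof}
By \eqref{facts} and \eqref{slope},
\[\pi=\int_{\xi_n}^{\xi_{n+1}}\pi\kappa'(t)\,dt\ge(a+b)\,\ell+\arctan\frac a\delta+\arctan\frac b\delta,\]
which is \eqref{angles}. If $ab>0$, the right hand side of \eqref{angles} is at most $\delta(a+b)/ab$, and so $ab\le\delta/\ell$. From \eqref{angles} we also get $\ell d\le\arctan(\delta/d)$, which gives the second inequality.

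For the third we use \eqref{slope} at $t=\xi_n$, together with \eqref{facts}:
\[\frac\delta{\delta^2+a^2}\le\pi\kappa'(\xi_n)\le\vartheta'(\xi_n)\le\half\log\gamma'.\]
(This bound is essentially \cite[Lemma 2.1]{So}.) Hence
\[\arctan\frac\delta a=\arcsin\frac\delta{\sqrt{\delta^2+a^2}}\le\frac\pi2\Bigl(\frac{\delta\log\gamma'}2\Bigr)^{1/2}.\]
The same holds with $b$ in place of $a$, and we insert both bounds in \eqref{angles}.
\end{proof}

The last inequality gives at once a weak form of a conjecture of Soundararajan \cite{So}. Ge \cite[Theorem 3]{Ge2} proved it without the denominator $(\log\log\gamma')^2$.

\begin{corollary}[RH]
If
\[\liminf_{\gamma'\to\infty,\ \beta'>1/2}\ (\beta'-\half)\frac{(\log\gamma')^3}{(\log\log\gamma')^2}=0,\]
then $\liminf_{n\to\infty}(\xi_{n+1}-\xi_n)\log\xi_n=0$.
\end{corollary}

\section{The best constant, without the RH.}\label{S:best}

In this section and the next no unproved hypothesis is made. Platt and Trudgian \cite{PT} verified that all zeros with $0<\gamma\le3\cdot10^{12}$ lie on the critical line. We put $T_0=3\cdot10^{12}-20$ and treat the heights below and above $T_0$ separately.

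\begin{proposition}\label{P:mid}
If $100\le\gamma'\le T_0$, then $d^2\le1.9\,|\delta|$.
\end{proposition}

\begin{proof}
Suppose that $d^2>1.9\,|\delta|$. Then $\zeta(\rho')\ne0$. Every $q_\rho(\delta)$ in \eqref{Fdelta} is positive, so $0<\delta\le2.5$. Put $d_0=\sqrt{1.9\,\delta}<d$.

On the line $\sigma=\half+y>1$ we have $|\zeta'/\zeta|\le M$ for any $M\ge\sum_p\log p/(p^\sigma-1)$. For $|t-\gamma'|\le H$, Lemma \ref{L:St} then gives
\[|\Theta(\half+y+it)|\le\frac M{\log\frac{100-H}{2\pi}-0.003-M}.\]
We choose the parameters as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
range of $\delta$&$y$&$H$&$M$&$|\Theta|^{-1}\ge$&$\ell$&$d_0\le$&$\ell'$\\
\hline
$0<\delta\le1.2$&$3.5$&$12$&$0.0637$&$40.3$&$0.528$&$1.51$&$0.527$\\
$1.2<\delta\le2.5$&$5$&$17$&$0.0186$&$137.5$&$0.492$&$2.18$&$0.491$\\
\hline
\end{tabular}
\end{center}
In both rows Proposition \ref{P:main} applies with $t_0=\gamma'$. For $|v|\le d_0$ we have $2k(H-|v|)>9.3$, so the fraction in \eqref{main} is less than $0.001$. Thus
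\[\pi\kappa'(\gamma'+v)\ge\ell'+\Re\{k\cot k(\delta+iv)\}\qquad(|v|\le d_0).\]

The last term is the derivative of $\arg\sin k(\delta+iv)$ with respect to $v$. The interval $[\gamma'-d_0,\gamma'+d_0]$ contains no $\xi_n$, so by \eqref{facts} the increment of $\kappa$ on it is less than $1$. Integrating, we find
\[\ell'd_0+\arctan\frac{\tanh kd_0}{\tan k\delta}<\frac\pi2.\]
It follows that $\ell'd_0<\pi/2$ and that
\[Q:=\log\frac{\tan\ell'd_0\,\tanh kd_0}{\tan k\delta}<0.\]

We show that in fact $Q>0$. The series
\[\tau(z)=\log\frac{\tan z}z=\frac{z^2}3+\frac{7z^4}{90}+\cdots\qquad(|z|<\pi/2)\]
has non-negative coefficients, and $Q=\log(1.9\,\ell')+\tau(\ell'd_0)+\tau(ikd_0)-\tau(k\delta)$. Since $k<\ell'$, all coefficients of $\tau(\ell'z)+\tau(ikz)$ are non-negative too. If $\delta_1$ is the right end of the range of $\delta$, then $\tau(k\delta)\le\delta^2\tau(k\delta_1)/\delta_1^2$. Therefore
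\[Q\ge\log(1.9\,\ell')+\frac{1.9}3(\ell'^2-k^2)\,\delta
-\Bigl(\frac{\tau(k\delta_1)}{\delta_1^2}-\frac{7\cdot1.9^2}{90}(\ell'^4+k^4)\Bigr)\delta^2.\]
In the first row $k=\pi/7$ and $\tau(k\delta_1)<0.104$, which gives
\[Q\ge0.001+0.048\,\delta-0.04\,\delta^2=0.001+0.04\,\delta(1.2-\delta)>0.\]
In the second row $k=\pi/10$ and $\tau(k\delta_1)=\log(4/\pi)<0.242$, which gives
\[Q\ge-0.07+0.09\,\delta-0.02\,\delta^2=0.02(\delta-1)(3.5-\delta)>0.\]
In both cases we have a contradiction.
\end{proof}

Above $T_0$ we must allow for zeros off the critical line. The next lemma lets us compare two values of $F$ as if there were none.

\begin{lemma}\label{L:H}
In the notation of \eqref{q}, let $0<x<y$, $y\ge\half$ and $x^2\le3u^2$. Then $q_\rho(y)>0$ and
\[(x^2+u^2)\,q_\rho(x)\le(y^2+u^2)\,q_\rho(y).\]
\end{lemma}

\begin{proof}
Since $|\eta|<y$ we have $q_\rho(y)>0$, so we may assume $q_\rho(x)>0$. Then $0<B\le4u^2$ and
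\[\frac1{(x^2+u^2)\,q_\rho(x)}=1+\eta^2\,\frac{4u^2-B}{B(B+\eta^2)}.\]
As a function of $B$ the right hand side is non-increasing and at least $1$ on $(0,4u^2]$, and it is at most $1$ for larger $B$. Replacing $x$ by $y$ increases $B$, so it does not increase this expression.
\end{proof}

\begin{proposition}\label{P:high}
If $\gamma'>T_0$, then $d^2\le1.9\,|\delta|$.
\end{proposition}

\begin{proof}
Suppose that $d^2>1.9\,|\delta|$. We take $t=\gamma'$, so that $L>26.8$. Since $|\frac{\zeta'}\zeta(2+it)|\le0.57$, we get from \eqref{Had}, Lemma \ref{L:St} and \eqref{Fdelta} that
\begin{equation}\label{ratio}
F(\tfrac32)\le\half L+0.573\le1.05\,F(\delta).
\end{equation}

Assume first that $\delta<0$, and let $\nu$ be the number of zeros with $q_\rho(\delta)<0$. These zeros have $|u|<|\eta|<\half$. For $x=\frac32$ they have $2\le B\le\frac94$ and $4u^2\eta^2\le\frac14$, whence $q_\rho(\frac32)\ge\frac8{19}$. All terms of $F(\frac32)$ are positive, so
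\[\nu\le\tfrac{19}{12}F(\tfrac32)\le1.67\,F(\delta).\]
By \eqref{qbound} and \eqref{Fdelta} we have $F(\delta)\le|\delta|\nu/d^2$. Thus $d^2\le1.67\,|\delta|$, a contradiction.

Now assume that $\delta>0$. We first bound $d$. Let $N(t)$ count the $\gamma_n\le t$, and let $S(t)=N(t)-1-\vartheta(t)/\pi$. Trudgian \cite{Tr} proved that
\[\Bigl|\int_{t_1}^{t_2}S(t)\,dt\Bigr|\le2.067+0.059\log t_2\qquad(168\pi<t_1<t_2).\]
Put $d_1=\min(d,2)$. For $|t-\gamma'|<d_1$ the function $N(t)$ is constant and $\vartheta'(t)\ge\half L-0.003$. Hence
\[\frac{d_1^2}\pi\bigl(\half L-0.003\bigr)\le\int_{\gamma'-d_1}^{\gamma'}S(t)\,dt-\int_{\gamma'}^{\gamma'+d_1}S(t)\,dt\le4.36+0.118\,L.\]
For $L>26.8$ this gives $d_1^2<1.8$. So $d^2<1.8$, and therefore $\delta<0.95$.

Every zero has $u^2\ge1.9\,\delta$. Thus Lemma \ref{L:H} applies with $x=\delta$ and $y=\frac32$. Since $(y^2+u^2)/(\delta^2+u^2)$ decreases with $u^2$, it gives
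\[(\delta^2+1.9\,\delta)\,q_\rho(\delta)\le(\tfrac94+1.9\,\delta)\,q_\rho(\tfrac32).\]
We sum over $\rho$ and use \eqref{q} and \eqref{ratio} to obtain
\[\delta+1.9\le1.05\bigl(\tfrac32+\tfrac{19}{15}\delta\bigr)=1.575+1.33\,\delta.\]
This forces $\delta>0.98$, again a contradiction.
\end{proof}

Spira \cite{Sp} determined the zeros of $\zeta'(s)$ with $0<\gamma'\le100$. There are nineteen, shown in rounded form in Table \ref{tab}. For the second one, \cite[Table 1]{AL} gives
\[\rho'_2=1.28649\,68222\ldots+i\,31.70825\,00831\dots,\qquad\gamma_c=\gamma_5=32.93506\,15877\dots.\]

\begin{table}[h]
\caption{The zeros of $\zeta'(s)$ up to height $100$.}\label{tab}
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
$\beta'$&$\gamma'$&$\gamma_c$&$d^2/\delta$&$\beta'$&$\gamma'$&$\gamma_c$&$d^2/\delta$\\
\hline
2.463&23.298&25.011&1.49&1.774&71.528&72.067&0.23\\
1.286&31.708&32.935&1.91&0.865&76.363&75.705&1.19\\
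2.308&38.490&37.586&0.45&1.329&78.662&79.337&0.55\\
1.383&42.291&43.327&1.22&1.204&83.669&82.910&0.82\\
0.965&48.847&48.005&1.53&2.394&85.802&84.735&0.60\\
2.102&52.432&52.970&0.18&0.864&88.178&88.809&1.10\\
1.896&57.135&56.446&0.34&1.304&93.086&92.492&0.44\\
0.849&60.141&60.832&1.37&0.781&95.293&95.871&1.19\\
1.207&65.920&65.113&0.92&1.798&98.827&98.831&0.00\\
1.833&68.611&69.546&0.66&&&&\\
\hline
\end{tabular}
\end{table}

\begin{theorem}\label{T:best}
Every non-real zero $\beta'+i\gamma'$ of $\zeta'(s)$ satisfies
\[|\gamma_c-\gamma'|\le c_0\,|\beta'-\half|^{1/2},\qquad
c_0=\frac{\gamma_5-\gamma'_2}{(\beta'_2-\frac12)^{1/2}}=1.38334\dots.\]
Among the zeros off the critical line, equality holds only for $\rho'_2$ and its conjugate.
\end{theorem}

\begin{proof}
By symmetry we may assume $\gamma'>0$. For $\gamma'\le100$ we use Table \ref{tab}. For $\gamma'>100$ we use Propositions \ref{P:mid} and \ref{P:high}, since $1.9<c_0^2=1.9136\dots$\,.
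\end{proof}

\section{The two neighbours of a zero of $\zeta'(s)$.}\label{S:two}

Call $\sigma_0\in[\half,1]$ \emph{admissible} if, for each $\sigma>\sigma_0$, the number of zeros of $\zeta(s)$ with $\beta\ge\sigma$ and $T\le\gamma\le T+1$ is $o(\log T)$. The value $\sigma_0=1$ is trivially admissible. We recall that $N(T+1)-N(T)=O(\log T)$.

\begin{lemma}\label{L:disc}
Let $\sigma_0$ be admissible and $\varepsilon>0$. There is an $r\in(0,\half)$ such that, for large $t$, the disc $|s-\half-it|\le2r$ contains at most $\bigl(\frac{2\sigma_0-1}{2\pi}+\varepsilon\bigr)\log t$ zeros of $\zeta(s)$.
\end{lemma}

\begin{proof}
We use a test function with positive real part in a strip, a device familiar from discriminant bounds \cite{O}. Fix $c>0$ with $\pi/(2c)>\sigma_0-\half$. Let $\phi$ be the convolution of $1/\cosh cx$ with a centred Gaussian of integral $1$. Then $\phi$ is entire, decays exponentially in horizontal strips, and has integral $\pi/c$. For $|\Im w|<\pi/(2c)$ the value $\phi(w)$ is an average of the numbers $1/\cosh c(w-x)$ with $x$ real, and so $\Re\phi(w)>0$.

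The explicit formula \cite[Lemma 1]{GG}, in which the sum over primes converges absolutely, gives
\[\sum_\rho\phi\bigl(\gamma-t-i(\beta-\half)\bigr)=\frac{\log t}{2c}+O_\phi(1).\]
By admissibility the zeros with $|\beta-\half|\ge\pi/(2c)$ contribute $o(\log t)$. All other terms have positive real part. Given $\varepsilon_1\in(0,1)$, we take the Gaussian so narrow, and then $r<\pi/(4c)$ so small, that $\Re\phi(w)\ge1-\varepsilon_1$ for $|w|\le2r$. The number of zeros in the disc is then at most $(1+o(1))\log t/(2c(1-\varepsilon_1))$. The lemma follows on taking $\varepsilon_1$ small and $\pi/(2c)$ close to $\sigma_0-\half$.
\end{proof}

\begin{theorem}\label{T:two}
Let $\sigma_0$ be admissible. If $\gamma_n\le\gamma'\le\gamma_{n+1}$, then as $\gamma'\to\infty$
\[(\gamma'-\gamma_n)(\gamma_{n+1}-\gamma')\le\Bigl(\frac{2\sigma_0-1}\pi+o(1)\Bigr)|\beta'-\half|.\]
In particular \eqref{I4} holds unconditionally.
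\end{theorem}

\begin{proof}
Put $a=\gamma'-\gamma_n$, $b=\gamma_{n+1}-\gamma'$ and $t=\gamma'$. We may assume $ab>0$. By Littlewood's theorem \cite[Theorem 9.11]{T} we have $a+b\to0$. Fix $\varepsilon>0$ and take $r$ from Lemma \ref{L:disc}. If $|\delta|\ge r$ then $ab=o(|\delta|)$, so we assume $|\delta|<r$.

By \eqref{Fdelta}, \eqref{qbound} and the symmetry $\rho\mapsto1-\overline\rho$,
\[\frac{F(\delta)}{|\delta|}\le\sum_\rho\frac1{|\rho-\rho'|^2}=\sum_{|u|\le1}\frac1{|\rho-\rho'|^2}+O(\log t).\]
For $-1\le\sigma\le2$ we have $\frac{\zeta'}\zeta(s)=\sum_{|u|\le1}(s-\rho)^{-1}+O(\log t)$, by \cite[Theorem 9.6(A)]{T}. Taking imaginary parts at $s=\rho'$ gives
\[\sum_{|u|\le1}\frac u{|\rho-\rho'|^2}=O(\log t).\]
We multiply these two relations by $ab$ and $b-a$ respectively and combine them:
\[\frac{ab}{|\delta|}F(\delta)\le\sum_{|u|\le1}\frac{ab+(b-a)u}{|\rho-\rho'|^2}+o(\log t).\]

No zero has $-a<u<b$. So $ab+(b-a)u\le u^2$, and every term is at most $1$. The terms with $|\rho-\rho'|>r$ are at most $(ab+a+b)/r^2$, and together they contribute $o(\log t)$. The remaining zeros lie in the disc of Lemma \ref{L:disc}. By \eqref{Fdelta} we conclude that $ab/|\delta|\le(2\sigma_0-1)/\pi+2\varepsilon+o(1)$.
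\end{proof}

\begin{remark}
The zero-free half-plane $\sigma>\frac78$ of the preprint \cite{OA} gives the constant $\frac3{4\pi}$. On the Lindel\"of hypothesis $\sigma_0=\half$ is admissible \cite[Theorem 13.5]{T}, and then $|\gamma_c-\gamma'|=o(|\beta'-\half|^{1/2})$.
\end{remark}

\section{Other $L$-functions.}\label{S:other}

The proof of Theorem \ref{T:slope} rests only on the functional equation, the Euler product and the RH. We now give $L$-functions with these three properties for which the bounds of Section \ref{S:RH} are sharp. The idea of producing zeros of high order from Fermat curves is well known; see Ulmer \cite{U}.

For $k\ge1$ the curve $Y^2=X^{3^k+1}+1$ over $\mathbf F_3$ has genus $g_k=(3^k-1)/2$. The numerator of its zeta function,
\[L_k(s)=\prod_{j=1}^{2g_k}(1-\alpha_j3^{-s}),\]
is the $L$-function of a quadratic character of $\mathbf F_3(X)$, and $3^{g_k(s-1/2)}L_k(s)$ is real on the critical line.

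The curve is covered by the Fermat curve $V^{3^k+1}=X^{3^k+1}+1$, which attains Weil's upper bound over the field with $3^{2k}$ elements. Hence $\alpha_j^{2k}=-3^k$ for every $j$. So $L_k(s)$ has at most $2k$ distinct zeros in each period $2\pi/\log3$, all on the critical line, and one of them has multiplicity $m\ge g_k/k$. The zeros of $L_1(s)=1+3^{1-2s}$ are simple.

Consider a product of vertical translates of such functions, of total genus $g$. Its zeros have density $\Lambda/2\pi$, where $\Lambda=2g\log3$. Thus $\Lambda$ takes the place of $2\vartheta'(t)\sim\log t$ in \eqref{defk}, and $\log\Lambda$ takes the place of $\log\log t$.

For $L_k(s)$ the corresponding function $\kappa(t)$ increases by $1$ from each distinct zero to the next. So the mean value of $\pi\kappa'(t)$ is at most $k\log3=\log\Lambda+O(1)$, and the analogue of Theorem \ref{T:slope} is sharp up to the value of $C_0$. The next proposition shows that the constant $1$ in the first inequality of \eqref{I2}, and the order of magnitude in the second, are also attained.

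\begin{proposition}
For each large $k$ there is a function $L_k(s)L_j(s-iv)$, with $j\in\{1,k\}$ and $v$ real, whose derivative has a zero $\half+\delta+i\gamma'$ with $\delta>0$ and the following property. The distances $a$, $b$ from $\gamma'$ to the two neighbouring ordinates satisfy
\[\min(a,b)^2\ge\frac\delta{\log\Lambda+C}\quad\text{if we take }j=k,\qquad
a+b\gg\frac{(\delta\Lambda)^{1/2}}{\log\Lambda}\quad\text{if we take }j=1.\]
\end{proposition}

\begin{proof}
Let $\rho$ be a zero of $L_k$ of multiplicity $m\ge g_k/k$. Put $m'=m$ if $j=k$ and $m'=1$ if $j=1$, and let $M=m+m'$. Choose $v$ so that $L_j(s-iv)$ has a zero of multiplicity $m'$ at $\rho+i\varepsilon$. We let $\varepsilon\to0^+$ with $k$ fixed.

At $s=\rho+z$ the logarithmic derivative of the product is
\[\frac mz+\frac{m'}{z-i\varepsilon}-\frac\Lambda2+R(z,\varepsilon).\]
Here $R$ is analytic near $(0,0)$, and $R(0,0)$ is purely imaginary by the functional equation. With $z=\varepsilon w$ this expression vanishes when
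\[\frac mw+\frac{m'}{w-i}=\varepsilon\Bigl(\frac\Lambda2-R(\varepsilon w,\varepsilon)\Bigr).\]
The left hand side has a simple zero at $w=im/M$, with derivative $M^3/(mm')$. By the implicit function theorem there is a solution for which
\[a\sim\frac{m\varepsilon}M,\qquad b\sim\frac{m'\varepsilon}M,\qquad\delta\sim\frac{\Lambda mm'\varepsilon^2}{2M^3}.\]
If $j=k$, then $\min(a,b)^2/\delta\to4m/\Lambda\ge1/(k\log3)$. If $j=1$, then $(a+b)^2/\delta\to2M^3/(\Lambda m)\gg\Lambda/k^2$. In both cases $k\log3=\log\Lambda+O(1)$, so any sufficiently small $\varepsilon$ will do.
\end{proof}

These examples prove nothing about $\zeta(s)$ itself. They show that an improvement of Section \ref{S:RH} in the main terms must use some property of $\zeta(s)$ which they do not share.

\end{document}
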